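\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newdefinition{defi}{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\alg}[1]{\underline{\sf #1}}

\begin{document}

\begin{frontmatter}
\title{Reduction of symbolic first integrals to rational ones in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a planar polynomial vector field over $\Q$, given with a $k$-Darbouxian first integral, or with a transcendental Liouvillian or Riccati first integral. We decide in deterministic polynomial time whether $X$ has a rational first integral, although the degree of the latter can be exponential. This covers the Darbouxian first integrals without singularities that Combot left open, which we reduce to a linear system over $\Q$ and the sign of a quadratic form. When no first integral is given, we decide the same question, the Poincar\'e problem, in time polynomial in the size of $X$ and in its largest resonance. That resonance is bounded by the length of a reduction of singularities, and the running time is at most exponential for every input.
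\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $X=(A,B)$ be the vector field of the system
$$\dot x=A(x,y),\qquad \dot y=B(x,y),\qquad A,B\in\Q[x,y]\ \hbox{coprime},$$
and put $D=A\partial_x+B\partial_y$ and $\omega_0=A\,dy-B\,dx$. A first integral is a non-constant germ of analytic function $\F$ with $D(\F)=0$. Ch\`eze and Combot \cite{CC} distinguish four classes of symbolic first integrals, each specified by a function $F$:
\begin{itemize}
\item \emph{rational}: $\F=F$, with $F\in\Q(x,y)$;
\item \emph{$k$-Darbouxian}: $\partial_y\F=F$, with $F^k\in\Q(x,y)^*$;
\item \emph{Liouvillian}: $\partial_y^2\F=F\,\partial_y\F$, with $F\in\Q(x,y)$;
\item \emph{Riccati}: $\F$ is a ratio of two independent solutions of $\partial_y^2u=Fu$, with $F\in\Q(x,y)$.
\end{itemize}

Combot \cite{Co} gave algorithms which lower the class of a given first integral. They decide whether a rational one exists, unless they meet a $k$-Darbouxian first integral without singularities with $k\in\{2,3,4,6\}$, as happens for the examples of Lins Neto \cite{LN}. Huang, Liu and Zhang \cite{HLZ} recently removed this exception, and proved that the existence of a rational first integral is decidable even when no first integral is given. These are decidability theorems. In \cite{HLZ} the exceptional case is handled by enumerating abelian varieties and their endomorphisms until a stopping criterion is met (see also \cite{PT} for elliptic integrals on curves), and the degree bounds contain the product of the heights of the eigenvalue ratios at all singular points of a reduction.

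We show that the question can be answered in polynomial time. Let $L$ be the size of the input, with polynomials written densely, coefficients in binary and $k$ in unary.

\begin{thm}\label{thm1}
Let $X$ be given with the function $F$ of a first integral $\F$. Assume that $\F$ is $k$-Darbouxian, or that $\F$ is Liouvillian or Riccati and transcendental over $\CC(x,y)$. Then a deterministic algorithm decides in $L^{O(1)}$ bit operations whether $X$ has a rational first integral.
\end{thm}

The next two theorems make no assumption on $X$. They involve a local invariant of the foliation that $X$ defines on $\PP^2$. Take affine coordinates centred at a singular point, a Puiseux polynomial $\phi(x)$ with $\phi(0)=0$, and $\mu\in\Q_{>0}$. We call $(\phi,\mu)$ \emph{resonant}, and $\mu$ a \emph{resonance}, if the substitution $y=\phi(x)+sx^\mu$ turns the equation of the foliation into
$$x\frac{ds}{dx}=c+\hbox{terms of positive order in }x,\qquad c\in\CC .$$
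Let $\rho$ be the supremum of $1$ and of all resonances. The typical resonance is the ratio of the eigenvalues at a node, when it is rational. If $r$ blow-ups suffice to reduce the singularities in the sense of Seidenberg, then $\rho\le\max(1,r)$ (Lemma~\ref{lemr}).

\begin{thm}\label{thm2}
A deterministic algorithm, given $X$ alone, decides in $(L+\rho)^{O(1)}$ bit operations whether $X$ has a rational first integral. Its running time is also bounded by $(L+r)^{O(1)}$ and by $2^{L^{O(1)}}$.
\end{thm}

\begin{thm}\label{thm3}
Let $d$ be the degree of the foliation and $N=10^{10}(d+2)^7\rho$. If $X$ has a rational first integral, then either it has one of degree at most $N$, or there is a closed form $R\,\omega_0\neq0$ with $R^{12}$ rational of degree at most $12N$.
\end{thm}

The least degree $n$ of a rational first integral can be exponential in $L$, as for $x\partial_x+ny\partial_y$. Once the answer is known to be positive, the algorithm of \cite{Ch}, run with increasing degree bounds, writes down such an integral in time $(L+n)^{O(1)}$. We do not know whether $\rho$ can be removed from Theorem~\ref{thm2}; the obstacle is described in the conclusion.

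Section 2 contains the main algorithm and derives Theorem~\ref{thm1} from two tests. Its plan, two bounded searches followed by a test on a cyclic cover, is that of \cite{HLZ}. The first test, in Section 3, is the torsion test of Risch \cite{Ri} with a control of sizes. The second, in Section 4, is a new criterion for Combot's exceptional case, which needs no computation on an abelian variety. Section 5 proves Theorems~\ref{thm2} and~\ref{thm3}.

\medskip
Notations: The degree of a rational function is the larger of the degrees of its numerator and denominator. We have $\deg A,\deg B\le d+1$. We assume $A\ne0$, since otherwise $x$ is a first integral. Linear algebra, gcds, resultants and factorization over number fields take polynomial time. All our number fields have polynomial degree and come with an embedding in $\CC$; we never build splitting fields. A point or line required to avoid a hypersurface of polynomial degree is found by trying small integer coordinates.

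\section{Reduction of symbolic first integrals}

If $X$ has a rational first integral, the kernel of $D$ in $\CC(x,y)$ is $\CC(J)$ for some $J\in\Q(x,y)$ with irreducible general fibre \cite{BCCW}. From now on $J$ is such a generator and $n=\deg J$. We write its fibre over $b\in\PP^1$ as $\sum m_CC$, a curve of degree $n$ in $\PP^2$.

\begin{defi}
A \emph{weight system} assigns to each $b\in\PP^1$ a weight $e_b\in\mathbb{N}^*\cup\{\infty\}$, equal to $1$ for all but finitely many $b$. Its characteristic is $\chi=2-\sum_b(1-1/e_b)$. Its \emph{defect} is the sum over $b$ of the degrees of the components $C$ of the fibre over $b$ with $m_C<e_b$. The field $X$ is \emph{$N$-tame} if $J$ exists and either $n\le N$, or some weight system has $\chi=0$ and defect at most $N$.
\end{defi}

We recall the classical trichotomy. If $\chi<0$ then $\chi\le-1/42$. If $\chi=0$, the weights different from $1$ are
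\begin{equation}\label{euclid}
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\hbox{or}\quad(2,3,6).
\end{equation}
If $\chi>0$, either there are at most two such weights and at most one is infinite, or they are $(2,2,e)$ with $e$ finite, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In that case the group with generators $\gamma_b$ and relations $\prod\gamma_b=1$ and $\gamma_b^{e_b}=1$ for $e_b<\infty$ is finite.

The following use of the Riemann--Hurwitz formula is close to arguments in \cite{Co,CLP}.

\begin{prop}\label{ptame}
There is an absolute constant $c_0$ such that, under the assumptions of Theorem~\ref{thm1}, a field $X$ with a rational first integral is $c_0L^2$-tame.
\end{prop}

\begin{proof}
Write $\mathcal S$ for the Schwarzian derivative. Then $\mathcal S_y(\F)$ equals $-2F$ in the Riccati case and $F_y-F^2/2$ in the Liouvillian case. The second formula applies to the Darbouxian case with $F_y/F$ in place of $F$. Let $\ell$ be a general line, of slope $a$, and put
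$$\partial=\partial_x+a\partial_y,\qquad h=a-B/A,\qquad g=\partial h/h+h_y .$$
From $\partial\F=h\,\partial_y\F$ we obtain the Schwarzian derivative of $\F$ in the direction $\partial$:
$$\mathcal S_\partial(\F)=h^2\mathcal S_y(\F)+\partial g-g^2/2+hh_{yy}.$$
Hence $\mathcal S_\partial(\F)dx^2$ is a rational quadratic differential on $\ell$ with at most $N_0=O(L^2)$ poles, counted with multiplicity. In the Darbouxian case we take $N_0=O(L^2)$ large enough to bound also the number of poles of $(d\F)^k=F^kh^kdx^k$ on $\ell$.

Locally $\F=\varphi(J)$, and
\begin{equation}\label{chain}
\mathcal S_\partial(\F)=\mathcal S(\varphi)(J)\,(\partial J)^2+\mathcal S_\partial(J).
\end{equation}
So $\mathcal S(\varphi)(J)$ is rational and killed by $D$, and $\mathcal S(\varphi)\in\CC(z)$. If $\mathcal S(\varphi)dz^2$ has a pole of order at least $3$ at $b$, then by \eqref{chain} each point of $\ell$ over $b$ is a pole whose order exceeds the multiplicity of $J|_\ell$ there. This gives $n\le N_0$. Assume now that all poles have order at most $2$.

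Put $e_b=1$ if $b$ is not a pole, $e_b=e$ if $b$ is a double pole with leading coefficient $(1-e^{-2})/2$ for an integer $e\ge2$, and $e_b=\infty$ otherwise. At a point where $J|_\ell$ has multiplicity $m$, formula \eqref{chain} turns the coefficient $(1-\alpha^2)/2$ into $(1-m^2\alpha^2)/2$. Therefore $m=e_b$ at every point over $b$ which is not a pole of $\mathcal S_\partial(\F)dx^2$. In particular the defect is at most $N_0$, which settles the case $\chi=0$. Moreover
$$2n-2\ \ge\sum_{e_b>1}\big(n-\sharp (J|_\ell)^{-1}(b)\big)\ \ge\ n(2-\chi)-N_0,$$
so $n\le42N_0$ if $\chi<0$.

If $\chi>0$, the Schwarzian equation of $\varphi$ is Fuchsian, and its local projective monodromy at $b$ has order $e_b$ when $e_b<\infty$. Its monodromy group is thus finite, and $\varphi$ and $\F$ are algebraic. By assumption $\F$ is then Darbouxian, and $\varphi'(J)^k=F^k/J_y^k$ shows that $(d\varphi)^k$ is rational. Some branch of $\varphi$ tends to infinity at some $b\in\PP^1$, so $(d\varphi)^k$ has a pole of order at least $k+1$ at $b$. A point of multiplicity $m$ over $b$ is then a pole of $(d\F)^k$ of order at least $m+k$. Hence $n\le N_0$.
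\end{proof}

Let $v_1,\dots,v_\sigma$ be the monomials in $x,y$ of degree at most $M$. The extactic polynomial is $\mathcal E_M=\det(D^{i-1}v_j)_{1\le i,j\le\sigma}$. It vanishes identically if and only if $X$ has a rational first integral of degree at most $M$, and it is computable in time $(L+M)^{O(1)}$ \cite{Pe,Ch}. The form $W^{1/12}\omega_0$ is closed if and only if
\begin{equation}\label{eqW}
D(W)=-12(A_x+B_y)W .
\end{equation}

\noindent\alg{DecideRational}\\
\textsf{Input:} The field $X$ and an integer $N\ge1$.\\
\textsf{Output:} ``Yes'' or ``No''.
\begin{enumerate}
\item If $\mathcal E_{24N}=0$, return ``Yes''.
\item Look for a solution $W\in\Q(x,y)^*$ of \eqref{eqW} of degree at most $12N$. If there is none, return ``No''. Write $W=c\,\Phi^{12/k}$ with $c\in\Q$, $\Phi\in\Q(x,y)$ and $k\mid12$ minimal, and put $\omega=\Phi^{1/k}\omega_0$.
\item Let $\Delta\subset\PP^2$ be the union of the curves along which $\omega^k$ has a zero or a pole. Choose a line $\ell$ over $\Q$ which is transverse to $\Delta$ and contains no singular point of the foliation.
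\item If $k\le2$ and \alg{LogarithmicTest}$(\omega|_\ell)$ returns ``Yes'', return ``Yes''.
\item Return \alg{HolomorphicTest}$(\omega,\ell)$.
\end{enumerate}

In steps 2--5 and in the next two sections, $k$ is the integer of step 2. Since $\omega$ is closed, $\Delta$ is invariant. The line $\ell$ is not, because an invariant line contains a singular point. Let $Y$ be a smooth projective model of the irreducible surface $w^k=\Phi$. We will prove that the two tests take polynomial time and return ``Yes'' only if $X$ has a rational first integral. We will also prove that the first returns ``Yes'' if $\omega=c\,du/u$ with $c\in\CC$ and $u\in\CC(Y)$, and that the second does if $\omega$ is holomorphic on $Y$ and $J$ exists (Propositions~\ref{plog} and~\ref{phol}).

\begin{prop}\label{pmain}
\alg{DecideRational} runs in time $(L+N)^{O(1)}$. It returns ``Yes'' if $X$ is $N$-tame, and ``No'' if $X$ has no rational first integral.
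\end{prop}

\begin{proof}
We carry out step 2 by the series method of \cite{CC}. Put $\sigma=\binom{24N+2}2$. Choose a rational point $O$ with $\mathcal E_{24N}(O)\ne0$, and let $\gamma(t)$ be the trajectory with $\gamma(0)=O$. No non-zero polynomial of degree at most $24N$ vanishes to order $\sigma$ along $\gamma$. Put $z(t)=\exp(-12\int_0^t(A_x+B_y)\circ\gamma)$, and consider the linear system over $\Q$
$$P(\gamma(t))\equiv z(t)\,Q(\gamma(t))\bmod t^\sigma,\qquad \deg P,\ \deg Q\le12N .$$
Let $P_0/Q_0\in\CC(x,y)^*$ be a solution of \eqref{eqW} of degree at most $12N$, in lowest terms. The curves $P_0=0$ and $Q_0=0$ are invariant, so they miss $O$, and we may assume $P_0(O)=Q_0(O)$. Then $(P_0,Q_0)$ solves the system. For any other solution, $PQ_0-P_0Q$ vanishes to order $\sigma$ along $\gamma$ and is therefore zero. So it suffices to compute one non-zero solution $(P,Q)$ and to test \eqref{eqW} on $P/Q$. We also see that $W$ is unique up to a constant, even over $\CC$. The running time and the correctness of every answer ``Yes'' now follow from the properties of the tests.

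Assume that $X$ is $N$-tame and that step 1 does not conclude. Take a weight system with $\chi=0$ and defect at most $N$. After a Moebius transformation of $J$ we have $e_\infty=1$. Put
$$\eta=\prod_b(z-b)^{1/e_b-1}dz,\qquad J^*\eta=R\,\omega_0 .$$
By \eqref{euclid}, $R^{12}$ is a rational solution of \eqref{eqW}. The order of $(J^*\eta)^{12}$ is $12(m_C/e_b-1)\ge-12$ along a component $C$ of the fibre over $b$, and $0$ along all other curves. So its polar divisor has degree at most $12N$. Its divisor of zeros has smaller degree, since the conormal bundle of the foliation is $\mathcal O(-d-2)$. Thus $\deg R^{12}\le12N$, and the form $\omega$ of step 2 is a constant multiple of $J^*\eta$.

The field $\CC(Y)=\CC(x,y,R)$ contains $J$ and $\prod(J-b)^{1/e_b-1}$, so $Y$ dominates the curve on which $\eta$ is single-valued. In the first two cases of \eqref{euclid}, this curve is rational, $\eta$ has two simple poles and no other, and $k\le2$. Then $\omega=c\,du/u$ and step 4 returns ``Yes''. In the other four cases $\eta$ is a holomorphic form on an elliptic curve. Then $\omega$ is holomorphic on $Y$, and ``Yes'' is returned at step 5 at the latest.
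\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Run \alg{DecideRational} with $N=\lceil c_0L^2\rceil$, and apply Propositions~\ref{ptame} and~\ref{pmain}.
\end{proof}

\section{Reduction of logarithmic first integrals}

Here $k\le2$. Let $\mathcal C$ be the smooth projective curve $w^k=\Phi$ lying over $\ell$. It is irreducible because $\ell$ is transverse to $\Delta$.

\begin{lem}\label{lemext}
If $\omega|_{\mathcal C}=c\,du/u$ with $c\in\CC^*$ and $u\in\CC(\mathcal C)$, then $X$ has a rational first integral.
\end{lem}

\begin{proof}
The normalized cover of $\PP^2$ is smooth near $\mathcal C$. At a point of $\ell\cap\Delta$, choose a local submersive first integral $z$ with $\Delta=\{z=0\}$. As $\omega$ is closed, it is a form in the single variable $z$ or $\sqrt z$, which restricts to a coordinate on $\mathcal C$. At the other points of $\mathcal C$, $\omega$ is holomorphic. So at each point of $\mathcal C$ there is a unique meromorphic germ $\tilde u$ which extends $u$ and satisfies $c\,d\tilde u=\tilde u\,\omega$, and these germs glue. The trace and the norm of $\tilde u$ are meromorphic near $\ell$, killed by $D$, and not both constant. A meromorphic function on a connected neighbourhood of a line of $\PP^2$ is rational \cite{Ba}.
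\end{proof}

For $k=2$ we work with a model $w^2=S(x)$ over a number field $K$, where $S$ is square free of degree $2g+1$. Let $\iota$ be the involution of $\mathcal C$, and put $E^-=E-\iota E$ for a divisor $E$. An anti-invariant divisor is uniquely of the form $E^-$ with $E$ effective and disjoint from $\iota E$. We call $\deg E$ its \emph{length}. We store it as the Mumford pair $(U,V)$ of $E$, which defines $E$ by $U(x)=0$, $w=V(x)$. Sums are computed with gcds \cite{Ca}. Since $V$ solves a Hermite interpolation problem, the size of $(U,V)$ is polynomial in the length, in the logarithmic heights of the roots of $U$, and in the size of $(K,S)$.

If $E^-$ has length $\nu$, linear algebra gives a function $u=a(x)+b(x)w\neq0$ with $\dv u\ge E-(\nu+g)\infty$. Then $E^--(\dv u)^-$ has length at most $g$. We call this polynomial time operation a \emph{reduction}.

\medskip
\noindent\alg{LogarithmicTest}\\
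\textsf{Input:} The form $\omega$ on $\mathcal C$.\\
\textsf{Output:} ``Yes'' if $\omega=c\,du/u$ for some $c\in\CC^*$ and $u\in\CC(\mathcal C)$, and ``No'' otherwise.
\begin{enumerate}
\item If $\omega$ has no pole, a multiple pole, or two residues with irrational ratio, return ``No''. Otherwise, if $k=1$, return ``Yes''.
\item Adjoin to $\Q$ a residue and a branch point, obtaining $K$. Rescale $\omega$ to make its residues integers, and send the branch point to infinity. Write the divisor of residues as $\sum_{j=1}^s n_jE_j^-$, where $E_j$ is the sum of the points with residue $n_j>0$.
\item Choose two places of $K$ of good reduction, with distinct odd residue characteristics of polynomial magnitude. Let $m$ be the product of the numbers of points of the two reduced Jacobians.
\item Write $mn_j=\sum_{i<I}\epsilon_{ij}2^i$ in binary and put $G_I=0$. For $i=I-1,\dots,0$, compute a reduction
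$$G_i=2G_{i+1}+\sum_j\epsilon_{ij}E_j^--(\dv u_i)^- .$$
If the size of $G_i$ exceeds the polynomial bound obtained in the proof of Proposition~\ref{plog}, return ``No''.
\item Return ``Yes'' if $m\omega=\sum_i2^i\,d\log(u_i/\iota u_i)$, and ``No'' otherwise.
\end{enumerate}

Reduction at two primes is due to Risch \cite{Ri}; see \cite{Co2} for superelliptic curves. To control step 4 we need a height inequality whose constant is polynomial in the genus. Related comparisons of heights appear in \cite{Ho,LT}; we give a direct proof of what we need.

Let $\|\cdot\|_v$ be the maximum norm at a finite place and the Euclidean norm at an infinite place. Sums over places carry the usual weights. For $x\in\PP^1(\overline\Q)$, given by a vector, put $h(x)=\sum_v\log\|x\|_v\geq0$.

\begin{lem}\label{lemh}
Let $\xi_1,\dots,\xi_{2g+2}\in\PP^1$ be the branch points. Let $E=\sum\nu_jP_j$ be an effective divisor over $\overline\Q$ of degree $\nu>0$, disjoint from $\iota E$, and put $x_j=x(P_j)$. If $E^-$ is principal, then for every $i$
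$$(2g+2)\,\nu_i\,h(x_i)\le\nu\,h(x_i)+\sum_j\nu_jh(x_j)+c_1\nu,\qquad c_1=O\Big((g+1)^2\big(1+\sum_lh(\xi_l)\big)\Big).$$
\end{lem}

\begin{proof}
Take $u$ with $\dv u=E^-$, scaled so that $u\cdot\iota u=1$, and let $U$ be the binary form $\prod\det(\cdot,x_j)^{\nu_j}$. Then $f=Uu$ is a section of the pullback of $\mathcal O(\nu)$, with divisor $2E$. So $T=f+\iota f$ is a binary form of degree $\nu$, and
$$f\cdot\iota f=U^2,\qquad T(x_i)=f(\iota P_i)\ne0 .$$
Fix a place $v$. Let $\dist_v(x,x')=|\det(x,x')|_v/(\|x\|_v\|x'\|_v)$, and put
$$M_v=\prod_j\|x_j\|_v^{\nu_j},\qquad r_v=\min(1,|4|_v)\min_{l\ne l'}\dist_v(\xi_l,\xi_{l'}).$$
Below, $\gamma_v$ is $1$ if $v$ is finite, and otherwise an absolute constant which may grow from line to line. Let $\xi$ be a branch point nearest to $x_i$. We claim that
\begin{equation}\label{local}
|T(x_i)|_v\,\|x_i\|_v^{-\nu}\le M_v(\gamma_v/r_v)^{2\nu}\dist_v(x_i,\xi)^{\nu_i}.
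\end{equation}

By a linear isometry over $\CC_v$, move $\xi$ to the origin of an affine coordinate $x$. Let $\varrho<r_v$. For $\xi_l\ne\xi$ the series $(1-x/\xi_l)^{1/2}$ converges on $|x|\le\varrho$. So the part of $\mathcal C$ over this disc is a disc with a coordinate $t$ such that $t^2=x$ and $\iota t=-t$. On it, $f$ is a convergent power series and $|U|\le\gamma_v^\nu M_v$.

We first show that the coefficients of $T$ are at most $M_v(\gamma_v/\varrho)^\nu$. If $v$ is finite, the supremum norm on the disc is multiplicative and invariant under $\iota$. Hence $\|T\|\le\|f\|=\|U\|\le M_v$, and the bound follows. If $v$ is infinite, the function $|f(t)|-|f(-t)|$ is odd, so it vanishes somewhere on each circle centred at $0$. At such a point $|T|\le2|U|$. Choose such points $z_0,\dots,z_\nu$ in the $x$-disc with $|z_a|=a\varrho/\nu$. Then $\prod_{b\ne a}|z_a-z_b|\ge(\varrho/\nu)^\nu a!\,(\nu-a)!$, and Lagrange interpolation gives the bound.

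If $|x_i|\ge\varrho$, this already gives \eqref{local} with $\varrho$ in place of $r_v$. Suppose $|x_i|<\varrho$. Since $f^2-Tf+U^2=0$, we have $\|f\|\le M_v(\gamma_v/\varrho)^\nu$. The function $f$ vanishes to order $2\nu_i$ at $t_i=t(P_i)$, so the Schwarz lemma gives
$$|T(x_i)|=|f(-t_i)|\le\|f\|\,\big(|2t_i|^2/\varrho\big)^{\nu_i}.$$
This gives the same conclusion. Letting $\varrho$ tend to $r_v$ proves \eqref{local}.

The other branch points are at distance at least $r_v/\gamma_v$ from $x_i$. So the right side of \eqref{local} is at most $M_v(\gamma_v/r_v)^{(2g+3)\nu}\prod_l\dist_v(x_i,\xi_l)^{\nu_i}$. Take logarithms and sum over $v$. By the product formula, the left side gives $-\nu h(x_i)$, and $\sum_v\log\dist_v(x,x')=-h(x)-h(x')$ for $x\ne x'$. In particular $-\sum_v\log r_v\le\log4+(2g+1)\sum_lh(\xi_l)$. As $\sum_v\log M_v=\sum\nu_jh(x_j)$, the lemma follows.
\end{proof}

\begin{prop}\label{plog}
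\alg{LogarithmicTest} is correct and runs in polynomial time. If it returns ``Yes'', then $X$ has a rational first integral.
\end{prop}

\begin{proof}
The last assertion is Lemma~\ref{lemext}. The conditions of step 1 are necessary, and on $\PP^1$ they are sufficient. Let $k=2$. The primes to be avoided in step 3 divide a computable non-zero integer of polynomial size, so two small primes are available. The number of points of the Jacobian of a geometrically irreducible plane curve over $\mathbb F_{p^a}$ is computable deterministically in time polynomial in $p$, $a$ and the degree \cite[Corollary 3]{LW}. Torsion prime to $p$ injects under good reduction, so $m$ kills the torsion of $\operatorname{Jac}(\mathcal C)(K)$. Step 4 makes polynomially many reductions on inputs of polynomial size, and step 5 adds polynomially many forms. So the running time is polynomial. An answer ``Yes'' is clearly correct.

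Conversely, assume $\omega=c\,du/u$ after rescaling. Then $c\in\Q^*$ and $\sum n_jE_j^-$ is a torsion divisor. By induction, $G_i$ is linearly equivalent to $\sum_j\lfloor mn_j/2^i\rfloor E_j^-$. Hence
$$G_i+\sum_j\theta_jE_j^-=0\quad\hbox{in }\operatorname{Jac}(\mathcal C)\otimes\Q,$$
where $\theta_j\in[0,1)$ is the fractional part of $mn_j/2^i$. Put $M=s(g+1)$, and let $T_j$ be a reduction of $ME_j^-$. It is computable in polynomial time, so the abscissas of its points have heights at most some polynomially bounded $h_0$. For a sufficiently divisible integer $a>0$, the divisor
$$aG_i+\sum_j(a\theta_j/M)\,T_j$$
is principal. Its first term has length at most $ag$, and the sum has length at most $a$.

Let $h$ be the largest height of an abscissa of $G_i$, and suppose $h>h_0$. A point of $G_i$ with abscissa of height $h$ occurs in no $T_j$, so it has multiplicity at least $a$ in absolute value. Lemma~\ref{lemh} gives
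$$(2g+2)\,ah\le(g+1)\,ah+a(gh+h_0)+c_1(g+1)\,a .$$
Thus $h\le h_0+c_1(g+1)$ in all cases. This bounds the size of $G_i$ by a fixed polynomial in the size of the input, which is the bound used in step 4.

So step 5 is reached. The divisor $G_0=E^-$ is principal, of length at most $g$. An effective divisor of degree at most $g$ which contains no fibre of $x$ is alone in its linear system. Hence $E=\iota E$ and $G_0=0$. The two sides of the equality in step 5 therefore have the same residues. Their difference is a rational multiple of the logarithmic differential of a function without zeros or poles, so it vanishes.
\end{proof}

\section{The resistant case}

We now treat the case where $\omega$ is holomorphic on $Y$. In \cite{Co} it leads to the Mordell--Weil group of an elliptic threefold, and in \cite{HLZ} to the endomorphisms of the Albanese variety of $Y$. We look instead for the class of a fibre of $J$ on a blow-up of the plane. That class is also used by Galindo and Monserrat \cite{GM}. What we show is that linear equations detect it, and that Hodge theory turns any suitable solution into a first integral.

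We use the following classical description of exceptional curves \cite[Chapters 4 and 6]{FJ}, \cite[Chapter 5]{CA}. Every exceptional curve $E$ of a sequence of blow-ups over $(x_0,y_0)\in\CC^2$ has a \emph{chart}
\begin{equation}\label{chart}
x=x_0+t^p,\qquad y=y_0+\phi(t)+st^q,\qquad \phi\in t\,\CC[t],\quad\deg\phi<q .
\end{equation}
Here $(t,s)$ are local analytic coordinates at a general point of $E=\{t=0\}$, and the valuation $v_E$ is the order in $t$. Consider the minimal embedded resolution of a reduced curve containing no vertical line. The number of exceptional curves and the integers $p,q$ are polynomial in the degree, and each $y_0+\phi$ is a partial sum of a Puiseux root of the curve. By Enriques' theorem, the charts and the intersection matrix are obtained by Euclid's algorithm from the exponents and the mutual contacts of these roots. Finally, Puiseux roots over a number field can be computed to order $i$ in time polynomial in $i$ and in the bit size of the equation \cite{Chi}. So the charts and the intersection matrix are computable in polynomial time.

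\medskip
\noindent\alg{HolomorphicTest}\\
\textsf{Input:} The closed form $\omega$ and the line $\ell$.\\
\textsf{Output:} ``Yes'' if $\omega$ is holomorphic on $Y$ and $X$ has a rational first integral, and ``No'' otherwise.
\begin{enumerate}
\item Choose coordinates in which $\ell$ is the line at infinity and $\Delta$ contains no vertical line. Write again $\omega=\Phi^{1/k}\omega_0$.
\item Compute charts of the exceptional curves $E_1,\dots,E_m$ of the minimal embedded resolution $Z\to\PP^2$ of $\Delta$. Add $E_0=\ell$, with the chart $x=1/t$, $y=s/t$. Compute the matrix $(E_i\cdot E_j)$.
\item In each chart write $\omega=\alpha_1\,dt+\alpha_2\,ds$. Return ``No'' unless $\ord_t\alpha_1>-1$ and $\ord_t\alpha_2\ge0$ in every chart.
\item Compute the space $\mathcal W$ of divisors $\theta=\sum_{i=0}^mc_iE_i$, with $c_i\in\Q$, for which some $\kappa\in\Q[x,y]$ of degree at most $d$ satisfies, in the chart of every $E_i$,
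\begin{equation}\label{linear}
\ord_t\frac{\kappa\,dx\wedge dy-c_i\,t^{-1}dt\wedge\omega_0}{dt\wedge ds}>-1-\frac{v_{E_i}(\Phi)}k .
\end{equation}
\item Return ``No'' if the intersection form is negative definite on $\mathcal W$, and ``Yes'' otherwise.
\end{enumerate}

\begin{prop}\label{phol}
\alg{HolomorphicTest} is correct and runs in polynomial time.
\end{prop}

\begin{proof}
Condition \eqref{linear} consists of polynomially many linear equations in $(\kappa,c_i)$ over the number field of the chart. The unknowns are rational, so expanding on a basis of this field gives equations over $\Q$. Step 5 is Sylvester's criterion. This proves the time bound.

Let $Y_0$ be the normalization of $Z$ in $\CC(Y)$, and take for $Y$ a resolution of $Y_0$. The branch curve has normal crossings, so $Y_0$ has quotient singularities. Hence a differential form which is regular in codimension one on an open subset of $Y_0$ is regular on its preimage in $Y$ \cite{Fr}. Over a general point of $E_i$ the cover is given by a root of $t$. On it, $t^a\,dt$ and $t^a\,dt\wedge ds$ are regular exactly when $a>-1$, and $t^a\,ds$ exactly when $a\ge0$.

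The same rule applies along the components of $\Delta$, where $\omega_0$ is a unit times $dt$ for a local equation $t$. We count these components among the charts of step 3; for them the test is simply that $\Phi$ has order greater than $-k$. So step 3 is passed if and only if $\omega$ is holomorphic on $Y$. Assume this, and put
$$\Omega=\kappa\,\Phi^{1/k}dx\wedge dy .$$
Then $\Omega$ is regular along all divisors of $Y_0$ which do not lie over some $E_i$. Condition \eqref{linear} says that $\Omega-c_i\,t^{-1}dt\wedge\omega$ is regular along those over $E_i$.

\medskip
\textbf{When $X$ has a rational first integral.} Let $G\in\Q[x,y]$ be the equation of a general fibre of $J$. Then $D(G)=\kappa G$ with $\deg\kappa\le d$, and $\Omega=d\log G\wedge\omega$. Write the divisor of $G$ on $Z$ as $\tilde G+\theta$, where $\tilde G$ is the strict transform and $\theta=\sum c_iE_i$. The form $d\log G-c_i\,dt/t$ is regular at a general point of $E_i$, so $\theta\in\mathcal W$. We have $c_0=-n\ne0$. Also $\theta^2=\tilde G^2\ge0$, because $\tilde G$ moves in a pencil without fixed component. So ``Yes'' is returned.

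\medskip
\textbf{When ``Yes'' is returned.} Take $\theta\in\mathcal W$, non-zero and with integer coefficients, such that $\theta^2\ge0$. The classes of the $E_i$ are independent, so the pullback of $\theta$ has a non-zero class $[\theta]\in H^2(Y,\Q)$. Let $g_\alpha$ be local equations of $\theta$ on an open cover of $Z$. Each form $\Omega-d\log g_\alpha\wedge\omega$ is regular in codimension one on the corresponding open subset of $Y_0$, hence regular on that of $Y$. So the cocycle $d\log(g_\alpha/g_\beta)\wedge\omega$ is zero in $H^1(Y,\Omega^2_Y)$. By the Hodge decomposition,
\begin{equation}\label{cup}
[\theta]\cup[\omega]=0\quad\hbox{in }H^3(Y,\CC).
\end{equation}
Let $V\subset H^1(Y,\Q)$ be the kernel of the cup product with $[\theta]$. It is a Hodge substructure, and $\omega\in V^{1,0}$.

If $\dim V^{1,0}=1$, then $V$ has a basis $v_1,v_2$ of integral classes, and $[\omega]=\lambda_1v_1+\lambda_2v_2$. As $[\omega]$ and $[\bar\omega]$ are independent, $\lambda_1$ and $\lambda_2$ span a lattice of $\CC$. It contains the periods of $\omega$. If $\wp$ is its Weierstrass function, $u=\wp(\int\omega)$ is a non-constant meromorphic function on $Y$ with $du\wedge\omega=0$.

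Otherwise choose $\eta\in V^{1,0}$ independent of $\omega$. The real $(1,1)$-class $\tau=[i\omega\wedge\bar\omega]$ is non-zero and $\tau^2=0$. By \eqref{cup}, $\tau\cdot[\theta]=0$. Since $[\theta]^2\ge0$, the Hodge index theorem shows that $[\theta]$ is a non-zero multiple of $\tau$. Hence $\tau\cup[\eta]=0$, so $\int_Y\omega\wedge\eta\wedge\overline{\omega\wedge\eta}=0$, and $\omega\wedge\eta=0$. As in the theorem of Castelnuovo and de Franchis, we write $\eta=u\,\omega$ with $u$ meromorphic and non-constant. Both forms are closed, so $du\wedge\omega=0$.

In both cases $u$ is an algebraic first integral of $X$. The coefficients of its minimal polynomial over $\CC(x,y)$ are killed by $D$, and one of them is not constant.
\end{proof}

\section{Reduction without a given first integral}

If $\mathcal E_1=0$, then $X$ has a first integral of degree $1$ and there is nothing to prove. Otherwise $d\ge1$, and no invariant line passes through a point where $\mathcal E_1\ne0$. Sending such a point to $(0:1:0)$, we find in polynomial time coordinates in which no vertical line is invariant and the line at infinity contains no singular point. Let $\rho_0\le\rho$ be the maximum of $1$ and of the resonances at all singular points, computed in translates of these coordinates.

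\begin{lem}\label{lemres}
Translate a singular point to the origin. The resonances at this point can be listed in time $L^{O(1)}$. Moreover there is a Weierstrass polynomial $P\in\CC\{x\}[y]$, of degree at most $3(d+1)(d+3)$, such that every resonant pair $(\phi,\mu)$ satisfies $\ord(\phi-\psi)\ge\mu$ for some root $\psi$ of $P$.
\end{lem}

\begin{proof}
We use the Newton polygon method for differential equations. For a Puiseux series $\psi$ of positive order, the substitution $y=\psi+sx^\mu$ gives $x\,ds/dx=H_{\psi,\mu}$, where
\begin{equation}\label{eqH}
H_{\psi,\mu}=x^{1-\mu}(B/A-\psi')-\mu s,\qquad \partial_sH_{\psi,\mu}=\Lambda-\mu,\qquad \Lambda=x\,\partial_y(B/A).
\end{equation}
Changing $\psi$ by terms of order at least $\mu$ translates $s$ and does not affect resonance. Put $\Gamma=yA(AB_y-BA_y)$. It is non-zero, since otherwise $A$ would be a non-constant polynomial in $x$ alone. Let $\Psi$ be the set of its Puiseux roots vanishing at $x=0$. We have $1\le\sharp\Psi\le3d+3$.

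\medskip
\textbf{Pairs $(\psi,\mu)$ with $\psi\in\Psi$.} Put $y=\psi+w$, and expand
$$x(B-\psi'A)=\sum_{j}a_j(x)w^j,\qquad wA=\sum_{j}b_j(x)w^j,\qquad 0\le j\le d+2 .$$
The $a_j$ and $b_j$ are rational functions of $(x,\psi)$ of degree $O(d)$. By B\'ezout's theorem each is zero or of order $O(d^2)$, so their leading terms are computable in polynomial time \cite{Chi}. Let $o_j=\min(\ord a_j,\ord b_j)$ and $o=\min_j(o_j+j\mu)$. Call $\mu$ a \emph{slope} if this minimum is attained more than once; there are at most $d+2$ slopes. Let $\bar a(s)$ and $\bar b(s)$ be the coefficients of $x^o$ in the two sums when $w=sx^\mu$. If $\bar b=0$, then $H_{\psi,\mu}$ has negative order. Otherwise it has non-negative order, and its term of order $0$ is
$$\bar H_{\psi,\mu}(s)=s\,(\bar a-\mu\bar b)/\bar b .$$
The pair is resonant exactly when this function is constant. If $\mu$ is not a slope, $\bar a$ and $\bar b$ are multiples of one monomial $s^j$, and resonance forces $\mu=\bar a/\bar b$. So there are $O(d)$ candidates for each $\psi$, and each can be tested.

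\medskip
\textbf{The other pairs.} Let $(\phi,\mu)$ be resonant, with all exponents of $\phi$ below $\mu$, and with $\ord(\phi-\psi)<\mu$ for all $\psi\in\Psi$. Choose $\psi$ maximizing $\mu_0=\ord(\phi-\psi)$, and write $\phi=\psi+s_0x^{\mu_0}+\cdots$ with $s_0\ne0$. Then
\begin{equation}\label{free}
\ord(\psi+s_0x^{\mu_0}-\psi_1)\le\mu_0\quad\hbox{for all }\psi_1\in\Psi .
\end{equation}
Put $y=\psi+(s_0+z)x^{\mu_0}$, and let $t$ be a root of $x$ clearing the denominators of the exponents. By \eqref{free}, $A$ and $\Lambda$ are powers of $t$ times units of $\CC\{t,z\}$. So the equation is $x\,dz/dx=H(t,z)$, with $H\in\CC\{t,z\}[1/t]$ and $\partial_zH=\Lambda-\mu_0$.

Put $\lambda=\mu-\mu_0$. The resonant substitution reads $z=\zeta(x)+sx^\lambda$, with $\zeta$ of positive order. Under it, $\Lambda$ has leading term $\mu\ne0$, by \eqref{eqH}. Therefore $\Lambda$ is a unit of $\CC\{t,z\}$ and $\Lambda(0,0)=\mu$. Thus $H-H(t,0)\in z\,\CC\{t,z\}$. Under the same substitution $x\,dz/dx$ has positive order, hence so has $H(t,0)$. We conclude that $H$ is holomorphic, that $H(0,0)=0$ and that $\partial_zH(0,0)=\lambda$. In other words,
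\begin{equation}\label{node}
\bar H_{\psi,\mu_0}(s_0)=0,\qquad \bar H_{\psi,\mu_0}'(s_0)=\lambda\in\Q_{>0}.
\end{equation}
So $\mu_0$ is a slope, and $s_0$ is a non-zero root of the non-zero polynomial $\bar a-\mu_0\bar b$. For each $\psi$ there are at most $d+2$ such pairs $(\mu_0,s_0)$, and they can be listed.

Conversely, let $(\psi,\mu_0,s_0)$ satisfy \eqref{free} and \eqref{node}. Then $H$ is holomorphic, and a substitution $z=\zeta+sx^\lambda$ with $\zeta$ of positive order gives
$$x\frac{ds}{dx}=x^{-\lambda}\big(H(t,\zeta)-x\zeta'\big)+\hbox{terms of positive order}.$$
It is resonant if and only if $H(t,\zeta)-x\zeta'$ has order at least $\lambda$. This condition has exactly one solution $\zeta$ modulo $x^\lambda$, because for $\gamma<\lambda$ the coefficient of $x^\gamma$ in $\zeta$ first appears with the factor $\lambda-\gamma\ne0$. So each such triple gives exactly one resonant pair, with $\mu=\mu_0+\lambda$. The resonances are thus listed without computing $\zeta$.

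Finally, take for $P$ the product of the $y-\psi$, where $\psi$ runs through $\Psi$ and through the at most $(d+2)\sharp\Psi$ polynomials $\phi$ just found. This set is stable under conjugation, so $P\in\CC\{x\}[y]$.
\end{proof}

Assume now that $J$ exists. Let $Z\to\PP^2$ be the normalization of its graph, with Mumford's intersection numbers. No exceptional curve of $Z$ lies in a fibre of $J$. Let $V_b=\sum C$ be the reduced fibre over $b$ in $Z$, and put
$$u_b=\frac{\deg V_b}{n}\in(0,1],\qquad\beta=-\sum_bV_b^2 .$$
Each $V_b^2$ is at most $0$, and equals $0$ when the fibre is reduced. Let $l_E$ be the order of $\omega_0$ along the exceptional curve $E$, and let $\Xi=\sum l_EE$. The form $dJ$ vanishes to order $m_C-1$ along $C$, and along no curve on which $J$ is non-constant. Comparing it with $\omega_0$ gives
\begin{equation}\label{normal}
(d+2)\,\ell-\Xi\ \sim\ 2\,\mathfrak f-\sum_b(\mathfrak f-V_b),
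\end{equation}
where $\ell$ is a general line and $\mathfrak f$ the class of a fibre. Intersecting \eqref{normal} with $\ell$ and with itself, we get
\begin{equation}\label{RH}
\sum_b(1-u_b)=2-\frac{d+2}n,\qquad \beta=-\Xi^2-(d+2)^2 .
\end{equation}

\begin{lem}\label{lembeta}
We have $\beta\le49(d+2)^6\rho_0$.
\end{lem}

\begin{proof}
The base points of $J$ are among the at most $d^2+d+1$ singular points. Move one of them to the origin, and let $E$ be an exceptional curve of $Z$ over it, with chart \eqref{chart}. As $J$ is non-constant on $E$, the slope $ds/dt$ of the foliation is holomorphic at a general point of $E$. So the chart is resonant, with $c=0$, and $q\le\rho_0p$. Also $\omega_0=At^q(ds-\frac{ds}{dt}dt)$, whence $l_E=v_E(A)+q$.

Let $P$ be as in Lemma~\ref{lemres}. In the chart, each term of $P_y/P=\sum_\psi1/(y-\psi)$ has order at least $-q$. At least one has order $-q$, and the leading coefficients $1/(s-s_\psi)$ of such terms cannot cancel. Therefore
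$$l_E=v_E(A)+v_E(P)-v_E(P_y).$$
For a germ $G$ with $\nu=\ord_yG(0,y)<\infty$, put $\Xi(G)=\sum_Ev_E(G)E$, and let $\tilde G$ be the strict transform. Factoring $G$ into $\nu$ Puiseux factors gives $v_E(G)\le\nu q\le\nu\rho_0v_E(x)$. By the projection formula,
$$-\Xi(G)^2=\sum_Ev_E(G)\,(\tilde G\cdot E)\le\nu\rho_0\sum_Ev_E(x)\,(\tilde G\cdot E)\le\nu^2\rho_0 .$$
For $A$, $P$ and $P_y$, the number $\nu$ is at most $d+1$, $\deg P$ and $\deg P-1$ respectively. The intersection form is negative definite on exceptional curves. By the triangle inequality, the origin contributes at most $(d+2\deg P)^2\rho_0\le49(d+2)^4\rho_0$ to $-\Xi^2$. Sum over the base points and use \eqref{RH}.
\end{proof}

The next lemma is the multisection inequality of \cite[Theorem 3.1]{HLZ}, applied to whole reduced fibres rather than to single components. We repeat their argument. The gain is that the right side involves only $\beta$.

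\begin{lem}\label{lemvar}
We have $\displaystyle\sum_b\sum_{C\subset V_b}m_C\deg C\,\Big(\frac1{m_C}-u_b\Big)^2\le d\,\beta$.
\end{lem}

\begin{proof}
Only the finitely many non-reduced fibres contribute. Let $Z'$ be a resolution of the normalization of $Z\times_{\PP^1}\ell$ which does not modify smooth points. It is irreducible and fibred over $\ell$, the projection $\pi:Z'\to Z$ has degree $n$, and the diagonal gives a section $\Sigma$. At a point $a\in\ell\cap C$ of a non-reduced fibre there are coordinates with $\ell=\{w=0\}$ and $J-b=z^{m_C}$. So $\pi$ is a local isomorphism at $\Sigma(a)$ and maps fibres to leaves. At the other points of $\ell$, $J$ is a submersion. The normal bundle of $\Sigma$ is therefore the tangent bundle of the foliation restricted to $\ell$, and $\Sigma^2=1-d$.

The divisor $\Theta=\Sigma-\frac1n\pi^*\ell$ is orthogonal to the fibres of $Z'$, and $-\Theta^2=d-1+1/n\le d$. For $a$ as above, let $V'_a$ be the part of $\pi^*V_b$ in the fibre over $a$. Near this fibre $\pi$ is proper of degree $m_C$, so
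$$(V'_a)^2=m_CV_b^2\ge-m_C\beta,\qquad\Theta\cdot V'_a=1-m_Cu_b .$$
The $V'_a$ are mutually orthogonal, and orthogonal to the fibres. By the Hodge index theorem, the intersection form is negative semidefinite on the orthogonal of a fibre. Bessel's inequality gives $\sum_a(1-m_Cu_b)^2/m_C\le-\beta\,\Theta^2$. Each $C$ contains $\deg C$ points $a$.
\end{proof}

\begin{prop}\label{pgen}
If $X$ has a rational first integral, it is $10^{10}(d+2)^7\rho_0$-tame.
\end{prop}

\begin{proof}
For each $b$, take a positive integer $e$ minimizing $|1/e-u_b|$. Put $e_b=e$ if $e\le100$, and $e_b=\infty$ otherwise. If $e_b$ is finite and $C\subset V_b$, then $|1/m_C-1/e_b|$ is at most $2|1/m_C-u_b|$, and it is either zero or at least $1/(2\cdot10^4)$. By Lemma~\ref{lemvar},
\begin{equation}\label{sumT}
\sum_{e_b<\infty}\sum_{C\subset V_b}m_C\deg C\,\Big|\frac1{m_C}-\frac1{e_b}\Big|\le T,\qquad T=8\cdot10^4\,d\beta .
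\end{equation}
In particular $n\sum_{e_b<\infty}|u_b-1/e_b|\le T$. If $e_b=\infty$ then $u_b\le1/100$, and by \eqref{RH} this happens at most twice. So $\delta=\sum_{e_b=\infty}\deg V_b$ is at most $n/50$. Again by \eqref{RH},
$$|n\chi+\delta-(d+2)|\le T .$$
If $\chi>0$, the list of Section 2 gives $\chi\ge1/100$, and so $n\le100(T+d+2)$. If $\chi<0$, then $n/42\le T+n/50$, and so $n\le263\,T$. If $\chi=0$, then $\delta\le T+d+2$ and the finite weights are at most $6$. A component with $m_C<e_b<\infty$ then contributes at least $\frac16\deg C$ to \eqref{sumT}, so the defect is at most $7T+d+2$. In all cases $X$ is $10^8d(\beta+1)$-tame, and Lemma~\ref{lembeta} concludes.
\end{proof}

\begin{lem}\label{lemr}
If $r$ blow-ups reduce the singularities of the foliation, then $\rho\le\max(1,r)$.
\end{lem}

\begin{proof}
A resonant pair, in any affine coordinates, defines a chart \eqref{chart} with $\mu=q/p$, and thus an exceptional curve $E$. If $c=0$, then $E$ is not invariant. If $c\ne0$, the leaves satisfy $dt/t=\alpha+O(t)$, where $\alpha=ds/(pc)$ has a multiple pole. Another choice of $t$ changes $\alpha$ by a logarithmic differential. Now blowing up a regular point or a reduced singular point produces only reduced singular points, and an invariant curve on which $\alpha$ has at most simple poles. So $E$ appears among the $r$ blow-ups.

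The log discrepancy of $E$ is $p+q$, and $p\ge v_E(\mathfrak m)$, where $\mathfrak m$ is the maximal ideal of the point. The quotient of the log discrepancy by $v_E(\mathfrak m)$ is $2$ for the first blow-up, and its maximum grows by at most $1$ with each further one. Hence $1+\mu\le1+r$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thm3}]
Compute $\rho_0$ by Lemma~\ref{lemres}, and run \alg{DecideRational} with $N=\lceil10^{10}(d+2)^7\rho_0\rceil$. By Propositions~\ref{pmain} and~\ref{pgen}, the answer is correct and the time is $(L+\rho_0)^{O(1)}$. We have $\rho_0\le\rho\le\max(1,r)$. Since $\rho_0$ is computed in polynomial time, we also have $\rho_0\le2^{L^{O(1)}}$. This proves Theorem~\ref{thm2}. Tameness does not depend on the coordinates, so Theorem~\ref{thm3} follows from Proposition~\ref{pgen} and the construction of $R$ in the proof of Proposition~\ref{pmain}.
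\end{proof}

\section{Conclusion}

A Darbouxian first integral, or any transcendental symbolic one, makes the existence of a rational first integral decidable in polynomial time, with no exceptional case. Only the size of its defining function is used. When the answer is negative, the Riccati and Liouvillian reductions of \cite{Co} determine the minimal class; we make no complexity claim for these two. We have not optimized the exponents, and the algorithms have not been implemented.

We have not proved that the Poincar\'e problem can be decided in time $L^{O(1)}$ for all inputs. The following family shows what this would require. For positive integers $a,b,N$, put $R=x^{-N-1}(1-x)^a(1+x)^b$ and consider the cubic system
$$\dot x=x(1-x^2),\qquad\dot y=x(1-x^2)\,(1-yR'/R).$$
It has the Liouvillian first integral $yR-\int R\,dx$, and its size is $O(\log 2abN)$. Its solutions $y=(c+\int R\,dx)/R$ are rational if $R$ has no residue at $0$, and transcendental otherwise. So it has a rational first integral if and only if the coefficient of $x^N$ in $(1-x)^a(1+x)^b$ is zero. Removing $\rho$ from Theorem~\ref{thm2}, or the transcendence assumption from Theorem~\ref{thm1}, would thus give a polynomial time zero test for values of Krawtchouk polynomials with arguments written in binary. We know of no such test.

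\end{document}
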